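\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\jac}{\operatorname{Jac}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Triangulability in dimension three]
{An elementary proof of a triangulability criterion in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Barkatou, El Houari and El
Kahoui which decides whether an irreducible rank two locally nilpotent
derivation in three variables is triangulable and, if it is, supplies
triangulating coordinates. The proof uses unique factorization and
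reduction modulo univariate polynomials, and no structure theorem on
coordinates or derivations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B=\K[x,y,z]$ be the polynomial ring in three variables over a field
$\K$ of characteristic zero. Algebraic actions of the additive group on
affine $3$-space correspond, by exponentiation, to locally nilpotent
$\K$-derivations of $B$. Such a derivation $\X$ is \emph{triangulable} if
one can write $B=\K[u,v,w]$ with
$$\X(u)\in\K,\qquad \X(v)\in\K[u],\qquad \X(w)\in\K[u,v].$$

Non-triangulable derivations were found by Bass \cite{bass} and, in all
dimensions from three on, by Popov \cite{popov}. Criteria for
triangulability followed in \cite{freudenburg,daigle,df}. Barkatou, El
Houari and El Kahoui then made the question algorithmic. It reduces to
irreducible derivations of rank two, and for these their main theorem
\cite[Theorem 5.2]{bek} extracts from Gr\"obner bases a polynomial $v$
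which serves as second coordinate whenever a triangular form exists.
Later, Keshari and Lokhande \cite{kl} extended results of \cite{daigle} to
more general coefficient rings, and Dasgupta and Gaifullin \cite{dg}
characterized triangulability in a different way, by chains of commuting
derivations. We know of no proof of the theorem of \cite{bek} other than
the original one.

That proof relies on five substantial results: Rentschler's theorem
\cite{rentschler}, the theorem on residual coordinates \cite{bd,er}, the
existence of slices for fixed point free locally nilpotent derivations in
two variables over a $\mathbb{Q}$-algebra \cite{bem}, the principality of
the plinth ideal \cite{dk}, and the uniqueness of the coordinate in the
kernel \cite{daigle}. It also requires the study of an auxiliary Jacobian
derivation and a preliminary normalization of the triangular form.

Our purpose is to prove the same theorem without any of these. The main
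observation is that a minimal local slice $s$, reduced modulo a prime
factor of $\X(s)$, is not a rational function of the reduced generator of
the kernel. This describes all local slices and, applied to an arbitrary
triangular form, gives the Gr\"obner bases directly. That $v$ is a
coordinate then follows from Nakayama's lemma for a nilpotent ideal. The
argument also shows that the choices made in constructing $v$ do not
matter; the proof in \cite{bek} is written for those induced by a
triangular form.

Section \ref{sec:basics} fixes the notation and describes the local
slices. Section \ref{sec:criterion} determines when a local slice is a
coordinate and relates this to triangulability. The theorem is stated and
proved in section \ref{sec:main}, and section \ref{sec:examples} contains
two examples. Results of \cite{bek} are quoted only to give credit.

\section{Notation and preliminary facts}\label{sec:basics}

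\subsection{Coordinates}
A \emph{coordinate system} is a triple generating the $\K$-algebra $B$. A
part of such a triple is a \emph{system of coordinates}, and a member of
it is a \emph{coordinate}. Let $u$ be a coordinate, $b\in B$, and
$f\in\K[T]\setminus\K$. Taking degrees with respect to the other two
members of a coordinate system containing $u$, we see that
\begin{equation}\label{eq:closed}
\text{if $f(b)$ divides a nonzero element of $\K[u]$, then $b\in\K[u]$.}
\end{equation}

\subsection{Locally nilpotent derivations}
Let $\X\neq0$ be a $\K$-derivation of $B$ which is \emph{locally
nilpotent}, that is, each element of $B$ is killed by a power of $\X$.
Let $A$ be its kernel. We call $\X$ \emph{irreducible} if no nonunit of
$B$ divides all elements of $\X(B)$. Its \emph{rank} is $3$ minus the
greatest length of a system of coordinates contained in $A$.

A \emph{local slice} is an element $t$ such that $d=\X(t)$ is a nonzero
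element of $A$. We have the familiar equality (see \cite{wright})
\begin{equation}\label{eq:slice}
B[1/d]=A[1/d][t].
\end{equation}
Indeed, $\X$ maps the right-hand side onto itself, by integration in $t$,
and this ring contains the kernel $A[1/d]$. So it contains $b$ as soon as
it contains $\X(b)$, and local nilpotence gives \eqref{eq:slice}.

A local slice $s$ is \emph{minimal} if, for every local slice $t$ such
that $\X(t)$ divides $\X(s)$, the quotient is a unit. As in \cite{bek}, we
write $\T^{\X}$ for the $A$-algebra generated by the local slices, and put
$\ci_q^{\X}=qB\cap\T^{\X}$ for $q\in A$.

\subsection{Minimal local slices in rank two}
Until the end of section \ref{sec:main} we work under the hypotheses of
\cite[Theorem 5.2]{bek}:
\begin{itemize}
\item[(H)] $\X$ is an irreducible locally nilpotent $\K$-derivation of $B$
of rank two, its kernel is $A=\K[u,p]$ with $u$ a coordinate of $B$, and
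$s$ is a minimal local slice with $\X(s)=c\in\K[u]$.
\end{itemize}
Put $R=\K[u]$. By \eqref{eq:slice} the elements $u,p,s$ generate the
fraction field of $B$, so they are algebraically independent. Moreover
$c\notin\K$, since otherwise $B=\K[u,p,s]$ and $\X$ would have rank one.

Once a prime $\pi$ of $R$ is fixed, we write $k=R/\pi R$, and a bar denotes
reduction modulo $\pi$. Thus $\bar B=B/\pi B$ is a polynomial ring in two
variables over the field $k$, and $\X$ induces a $k$-derivation $\bar\X$
of it.

\begin{lemma}\label{lem:slices}
The following hold:

i) for every prime $\pi$ of $R$, the element $\bar p$ is transcendental
over $k$;

ii) if $\pi$ divides $c$, then $\bar s\notin k(\bar p)$;

iii) every local slice $t$ belongs to $As+A$. In particular $c$ divides
$\X(t)$, and $\T^{\X}=R[p,s]$.
\end{lemma}

\begin{proof}
$i)$ If $\pi b\in A$ then $\X(b)=0$. Hence $R[p]\cap\pi B=\pi R[p]$, which
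is the assertion.

$ii)$ Suppose that $g(\bar p)\bar s=f(\bar p)$ with $f,g\in k[T]$ coprime.
By B\'ezout's identity $g(\bar p)$ is a unit of $\bar B$, so it lies in
$k^{\star}$ and $\bar s\in k[\bar p]$. Then $s=a+\pi s_1$ with $a\in A$
and $s_1\in B$, and $\X(s_1)=c/\pi$ contradicts the minimality of $s$.

$iii)$ Write $\X(t)/c=a/c_0$ in lowest terms in the UFD $A$. Then $c_0$
divides $c$, so $c_0\in R$, and $c_0t-as$ is killed by $\X$, so it lies in
$A$. If a prime $\pi$ of $R$ divided $c_0$, we would have $\bar a\ne0$ by
$i)$ and $\bar a\bar s\in k[\bar p]$, contrary to $ii)$. Thus
$c_0\in\K^{\star}$.
\end{proof}

\begin{remark}\label{rem:data}
The data in (H) exist for every irreducible locally nilpotent derivation
of rank two. This is known and is not used below, but we recall the reason.
Let $u$ be a coordinate in the kernel. By \cite[Theorem 2.4]{df}, a nonzero
locally nilpotent $R$-derivation of $R^{[2]}$ has kernel $R[p]$ and equals
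$\alpha\jac(p,\cdot)$, where $p$ is a coordinate of $\K(u)^{[2]}$ and
$\alpha\in R[p]$. Irreducibility gives $\alpha\in\K^{\star}$. Clearing
denominators in a mate of $p$ over $\K(u)$, we get a local slice $s$ with
$\X(s)\in R$, and one for which $\deg_u\X(s)$ is least is minimal. By Lemma
\ref{lem:slices} $iii)$, every other minimal local slice then satisfies (H)
as well.
\end{remark}

\section{A coordinate criterion for local slices}\label{sec:criterion}

For $d=c$ the next lemma is contained in the proofs of
\cite[Theorems 4.4 and 5.2]{bek}, where it comes from a second locally
nilpotent derivation. We use instead the standard method of comparing two
rings after inverting $d$ and modulo its prime factors; compare \cite{rs}.

\begin{lemma}\label{lem:coordinate}
Let $t\in B$ satisfy $\X(t)=d\in R\setminus\{0\}$. Then the following are
equivalent:

i) $u,t$ is a system of coordinates;

ii) $p+Q(t)=dw$ for some $Q\in R[T]$ and $w\in B$.

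\noindent For any $Q,w$ as in ii), we have $B=R[t,w]$ and $\X(w)=Q'(t)$.
\end{lemma}

\begin{proof}
$i)\Rightarrow ii)$ Let $B=R[t,b]$. By \eqref{eq:slice} we have
$\K(u)[t][b]=\K(u)[t][p]$, so $p$ has degree one in $b$, with leading
coefficient in $\K(u)^{\star}$. As $p\in R[t,b]$, this means that
$p+Q(t)=ab$ with $a\in R$ and $Q\in R[T]$. Applying $\X$ gives
$dQ'(t)=a\X(b)$. A common divisor of $d$ and $\X(b)$ divides all of
$\X(B)$, hence is a unit. Therefore $d$ divides $a$, and $ii)$ follows.

$ii)\Rightarrow i)$ Applying $\X$ gives $\X(w)=Q'(t)$. It remains to show
that $C=R[t,w]$ equals $B$. Let $\pi$ be a prime factor of $d$ in $R$.
Since $\bar p=-\bar Q(\bar t)$ is transcendental over $k$, so is $\bar t$,
and $\bar Q$ is nonconstant. Thus $\bar\X$ vanishes on $k[\bar t\,]$ while
$\bar\X(\bar w)=\bar Q'(\bar t)\neq0$. In characteristic zero this forces
$\bar w$ to be transcendental over $k[\bar t\,]$: otherwise apply $\bar\X$
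to an equation of least degree. So $\bar t,\bar w$ are algebraically
independent over $k$, whence $C\cap\pi B=\pi C$.

Given $b\in B$, \eqref{eq:slice} yields $d^jb\in R[p,t]\subseteq C$ for
some $j$. Cancelling the prime factors of $d^j$ one at a time, we get
$b\in C$.
\end{proof}

The fact that $u$ may be kept as first coordinate of a triangular form is
due to Daigle \cite[Corollary 3.4]{daigle}. Under (H) it has a short proof.

\begin{lemma}\label{lem:first}
If $\X$ is triangulable, there is a system of coordinates $u,t$ with
$\X(t)\in R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $u_1,t$ be the first two coordinates of a triangular form. By Lemma
\ref{lem:slices} $iii)$ the nonunit $c$ divides $\X(u_1)\in\K$, so
$\X(u_1)=0$. Then $\X(t)\in\K[u_1]\subseteq A$, and $\X(t)\ne0$ because
the rank is two. The same lemma shows that $c(u)$ divides $\X(t)$, so
$u\in\K[u_1]$ by \eqref{eq:closed}. Writing $u=f(u_1)$ and using
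\eqref{eq:closed} again, we get $u_1\in\K[u]$. Hence $\K[u_1]=R$.
\end{proof}

\section{Constructing a triangulating coordinate system}\label{sec:main}

We come to the theorem of Barkatou, El Houari and El Kahoui. Polynomials
are written with coefficients in $R$, so that $Q(v)$ and $Q'(v)$ stand for
the $Q(u,v)$ and $\partial_vQ(u,v)$ of \cite{bek}.

\begin{theorem}\label{thm:main}
Assume {\rm (H)}, and let $c_1,\ldots,c_r$ be the distinct monic prime
factors of $c$ in $R$. Then $\X$ is triangulable if and only if the
following hold:

i) for each $i$, the reduced Gr\"obner basis of
$\ci_{c_i}^{\X}\subseteq\K[u,p,s]$ for the lexicographic order
$u\prec p\prec s$ is $c_i,h_i$, where
$$h_i\equiv Q_i(s+\ell_i(p))+\mu_ip\pmod{c_iR[p,s]}$$
with $Q_i,\ell_i\in R[T]$ and $\mu_i\in R$ a unit modulo $c_i$;

ii) if $\ell\in R[T]$ satisfies $\ell\equiv\ell_i\pmod{c_i}$ for all $i$,
and $v=s+\ell(p)$, then $u,v$ is a system of coordinates of $B$.

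\noindent More precisely, if $\X$ is triangulable then ii) holds for every
choice of the decompositions in i) and of $\ell$, while for the converse
one choice suffices.

When these conditions hold, the ideal $\ci_c^{\Y}$, where
$\Y=\jac_{(x,y,z)}(u,v,\cdot)$, contains an element $p+Q(v)$ with
$Q\in R[T]$. For any such element, writing $p+Q(v)=cw$ gives a coordinate
system $u,v,w$ in which
$$\X(u)=0,\qquad\X(v)=c,\qquad\X(w)=Q'(v).$$
\end{theorem}

\begin{proof}
``$\Leftarrow$'' We have $\X(v)=c$, and $u,v$ is a system of coordinates.
Lemma \ref{lem:coordinate} gives a relation $p+Q(v)=cw$ and shows that any
such relation yields the stated coordinate system and triangular form. In
these coordinates $\Y$ is a nonzero constant multiple of $\partial_w$, so
$\T^{\Y}=B$ and $\ci_c^{\Y}=cB$. This proves the last assertions too.

\medskip
``$\Rightarrow$'' Take $t$ as in Lemma \ref{lem:first} and put $d=\X(t)$.
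Lemmas \ref{lem:slices} $iii)$ and \ref{lem:coordinate} give
\begin{equation}\label{eq:two}
t=es+m(p),\qquad p+P(t)=db,
\end{equation}
with $e\in A$, $m,P\in R[T]$, $B=R[t,b]$ and $\X(b)=P'(t)$. Applying $\X$
to the first relation gives $d=ec$, so $e\in R$.

Fix $i$ and reduce modulo $\pi=c_i$. Then $\bar B$ is the polynomial ring
$k[\bar t,\bar b]$, and $\bar p=-\bar P(\bar t)$ is not in $k$. Hence
$\bar\X=\bar P'(\bar t)\,\partial_{\bar b}$ is nonzero and its kernel is
$k[\bar t\,]$. This kernel contains $\bar s$, and $\bar s\notin k(\bar p)$
by Lemma \ref{lem:slices} $ii)$. Therefore $\bar t\notin k(\bar p)$, and
the two relations \eqref{eq:two} show respectively that
$$\bar e\neq0\qquad\text{and}\qquad n:=\deg\bar P\geq2.$$

\medskip\noindent\emph{Proof of i).}
Consider the polynomial ring $k[p,s]=R[p,s]/c_iR[p,s]$. As $\bar e\ne0$, it
equals $k[p,\tau]$, where $\tau=\bar es+\bar m(p)$. Its natural map to
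$\bar B$ sends $\tau$ to the variable $\bar t$ and $p$ to
$-\bar P(\bar t)$, so the kernel of this map is generated by
\begin{equation}\label{eq:generator}
p+\bar P(\tau)=p+\bar P\bigl(\bar e\,(s+\bar e^{-1}\bar m(p))\bigr).
\end{equation}
This polynomial has degree $n$ in $s$, with leading coefficient in
$k^{\star}$. Divide by that coefficient, and lift the result to
$h_i\in R[p,s]$ with $\deg_uh_i<\deg_uc_i$. Then
$\ci_{c_i}^{\X}=(c_i,h_i)$, and $h_i$ has the required form. The leading
monomials $u^{\deg c_i}$ and $s^n$ are coprime, so $c_i,h_i$ is a Gr\"obner
basis, and it is reduced by the choice of the lift.

\medskip\noindent\emph{Proof of ii).}
In any decomposition of $h_i$ as in $i)$, the polynomial $\bar Q_i$ is
monic of degree $n$. Since $n\geq2$, the coefficient of $s^{n-1}$ in $h_i$
modulo $c_i$ belongs to $n\bar\ell_i(p)+k$. So $h_i$ determines
$\bar\ell_i$ up to an additive constant, and comparison with
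\eqref{eq:generator} gives $\bar m-\bar e\bar\ell_i\in k$.

This holds for every $i$. Hence, for any $\ell$ as in $ii)$, the
coefficients of the positive powers of $p$ in $t-ev=m(p)-e\ell(p)$ are
divisible by $\rho=c_1\cdots c_r$. Thus $t\in R[v]+\rho R[p]$, and the
second relation of \eqref{eq:two} gives
\begin{equation}\label{eq:iterate}
p\in R[v]+\rho R[v,p]+cB.
\end{equation}
Let $N\subseteq M$ be the images of $R[v]\subseteq R[v,p]$ in $B/cB$. By
\eqref{eq:iterate} the subring $N+\rho M$ of $M$ contains the image of $p$,
so $M=N+\rho M$. By iteration $M=N+\rho^jM$ for all $j$, and since $c$
divides a power of $\rho$ we get $M=N$. In other words $p\in R[v]+cB$. By
Lemma \ref{lem:coordinate}, $u,v$ is a system of coordinates.
\end{proof}

\begin{remark}
The relations \eqref{eq:two} already occur in the proof of
\cite[Lemma 4.2]{bek}. There the coprimality of $c$ and $e$ is deduced from
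the slice theorem of \cite{bem}, and $e$ is afterwards removed by a change
of coordinates. Reading $\ell_i$ from the second coefficient of $h_i$ is
the Tschirnhaus transformation, as in \cite[Lemma 5.4]{bek}. The iteration
of \eqref{eq:iterate} is the classical way to invert a polynomial which is
linear modulo nilpotents; compare \cite{gilmer}. It replaces here the
theorem on residual coordinates.
\end{remark}

\section{Examples}\label{sec:examples}

In both examples $u=x$, $c=x^2$ and $B[1/x]=\K[x,1/x][p,s]$, so that
$\X=x^2\partial_s$ is locally nilpotent. Modulo $x$ we shall have
$\bar p\notin\K$, which gives $A=\K[x,p]$, and $\bar s\notin\K[\bar p]$,
which shows that $s$ is minimal. Both derivations are irreducible and have
no element $t$ with $\X(t)=1$, so they have rank two and (H) holds.

\begin{example}
Condition $i)$ does not imply condition $ii)$. Let
$$s=xz+y^2,\qquad p=xy+s^2,\qquad
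\X=-2xs\,\partial_y+(x+4ys)\,\partial_z.$$
Here $\bar s=y^2$ and $\bar p=y^4$, so $\ci_x^{\X}=(x,s^2-p)$ and $i)$
holds with $\ell_1=0$. But $v=s$ reduces to $y^2$, which is not a
coordinate of $\K[y,z]$. So $x,v$ is not a system of coordinates, and $\X$
is not triangulable.
\end{example}

\begin{example}
To see the iteration at work, let
$$\X=x^2\partial_y+2y\,\partial_z,\qquad p=x^2z-y^2,\qquad s=y+xp.$$
Now $\bar s=y$ and $\bar p=-y^2$, so $\ci_x^{\X}=(x,s^2+p)$ and we may take
$v=s$. Modulo $x^2B$ we have
$$p\equiv-(v-xp)^2\equiv-v^2+2xvp\equiv-v^2-2xv^3.$$
Hence $w=(p+v^2+2xv^3)/x^2$ belongs to $B$, and $x,v,w$ is a coordinate
system with $\X(v)=x^2$ and $\X(w)=2v+6xv^2$.
\end{example}

\end{document}
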